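\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\defect}{def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp distortion threshold for the cohomology bound]{The sharp mean distortion threshold for the cohomology bound in quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

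\begin{abstract}
Let $f$ be a quasiregular self-map of degree at least two on a closed $n$-manifold $M$. We prove that $\dim H^k(M;\R)\le\binom nk$ for all $k$ as soon as the mean distortion of $f^m$ is $o(m)$ along a subsequence. The rate is optimal in every dimension $n\ge4$: there are manifolds with arbitrarily large cohomology which carry quasiregular self-maps whose iterates have mean distortion $O(m)$. The bound comes from a sharp inequality for Sobolev maps: if the cohomology of $M$ is too large, then a map of degree $d$ into $M$ has conformal energy at least $c\,d\log d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_0$ and $M$ be oriented Riemannian $n$-manifolds, $n\ge2$, and let $u\colon M_0\to M$ be a continuous map of class $W^{1,n}_{\mathrm{loc}}$. Its \emph{energy} is $E(u)=\int_{M_0}\norm{Du}^n$, where $\norm{\cdot}$ is the operator norm. The map is \emph{$K$-quasiregular} if $\norm{Du}^n\le KJ_u$ almost everywhere, and a self-map is \emph{uniformly quasiregular} if a single $K$ serves for all its iterates. Suppose that both manifolds are \emph{closed}, by which we mean compact, connected, oriented and boundaryless, and that $\deg u\ne0$. We then define the \emph{mean distortion} of $u$ by
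\[
	\Kbar(u)=\frac{E(u)}{\bigl|\int_{M_0}J_u\bigr|}=\frac{E(u)}{\abs{\deg u}\vol(M)}.
\]
For a $K$-quasiregular map, $\Kbar(u)$ is the average of the pointwise distortion $\norm{Du}^n/J_u$ with weight $J_u$, so $\Kbar(u)\le K$.

Kangasniemi \cite[Theorem 1.1]{K1} proved that $\dim H^k(M;\R)\le\binom nk$ whenever the closed manifold $M$ has a uniformly quasiregular self-map of degree at least two. Our main result is that the distortion of the iterates need only be controlled in the mean, and that it may grow at any sublinear rate. When $4$ divides $n$, we write $b^\pm(M)$ for the positive and negative indices of the intersection form of $M$.

\begin{thm}\label{thm:main}
Let $M$ be a closed Riemannian $n$-manifold, $n\ge2$. Let $f\colon M\to M$ be a continuous map with $\abs{\deg f}\ge2$ whose iterates belong to $W^{1,n}$, for instance a non-constant non-injective quasiregular map. Suppose that
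\begin{equation}\label{eq:sublinear}
	\liminf_{m\to\infty}\frac{\Kbar(f^m)}{m}=0.
\end{equation}
Then $\dim H^*(M;\R)\le 2^n$, and more precisely
\begin{equation}\label{eq:bounds}
\begin{gathered}
	\dim H^k(M;\R)\le\binom nk\quad\text{for all }k,\\
	b^\pm(M)\le\frac12\binom{n}{n/2}\quad\text{if $4$ divides $n$}.
\end{gathered}
\end{equation}
If moreover $\liminf_{m}\log\Kbar(f^m)/\log m=0$, then $H^*(M;\R)$ embeds in $\wedge^*\R^n$ as a graded algebra.
\end{thm}

Condition \eqref{eq:sublinear} is optimal, even for quasiregular maps. At linear growth there is no cohomology bound at all.

\begin{thm}\label{thm:example}
Let $n\ge4$, $2\le k\le n-2$ and $N\ge1$. The connected sum of $N$ copies of $S^k\times S^{n-k}$ admits a quasiregular self-map $f$ of degree $5^n$ such that $\Kbar(f^m)\le Cm$ for some constant $C$ and all $m\ge1$.
\end{thm}

The restrictions on $n$ and $k$ are necessary. In degrees $1$ and $n-1$, a failure of the bound forces exponential growth of $\Kbar(f^m)$; see Proposition \ref{prop:b1}.

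The bound $2^n$ was conjectured by Bonk and Heinonen \cite{BH} for closed manifolds which receive a non-constant quasiregular map from $\R^n$, a class containing those of \cite{K1}. Prywes \cite{P} proved the conjecture. Heikkil\"a and Pankka \cite{HP} then showed that the real cohomology of such a manifold embeds in $\wedge^*\R^n$. For uniformly quasiregular maps the embedding, together with a further restriction on its image, is due to Kangasniemi \cite{K2}. All these theorems assume a fixed bound on the distortion.

\subsection{Energy and degree}

Theorem \ref{thm:main} follows from an inequality for a single map. Trivially $E(u)\ge\abs{\deg u}\vol(M)$, and we show that large cohomology costs an additional logarithm.

\begin{thm}\label{thm:energy}
Let $M_0$ and $M$ be closed Riemannian $n$-manifolds, and suppose that $H^*(M;\R)$ does not embed in $\wedge^*\R^n$ as a graded algebra. There are $\gamma=\gamma(M)\in(0,1]$ and $c=c(M_0,M)>0$ such that every continuous $u\in W^{1,n}(M_0,M)$ with $d=\abs{\deg u}\ge1$ satisfies
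\[
	E(u)\ge c\,d\,(\log d)^\gamma.
\]
If one of the inequalities \eqref{eq:bounds} fails, then we may take $\gamma=1$.
\end{thm}

By Theorem \ref{thm:example}, the order $d\log d$ is best possible.

The closest earlier result is due to Berdnikov, Guth and Manin \cite{BGM} and concerns $L$-Lipschitz maps. They bound the degree by $CL^n(\log L)^{-\alpha}$, for some $\alpha>0$, when the cohomology does not embed. For a connected sum of at least four copies of $\mathbb{CP}^2$ they obtain $\alpha=1/2$. Theorem \ref{thm:energy} improves this to $\alpha=1$. It also replaces $L^n$ by the energy, which is the quantity that distortion controls.

The same estimate applies to entire maps.

\begin{cor}\label{cor:entire}
Let $M$ be a closed Riemannian $n$-manifold, and let $u\colon\R^n\to M$ be a continuous $W^{1,n}_{\mathrm{loc}}$-map of infinite energy with $J_u\ge0$ almost everywhere. Let $E(r)$ and $\mathcal A(r)$ be the integrals of $\norm{Du}^n$ and $J_u$ over $\{\abs x<r\}$. If
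\[
	E(r)=o\bigl(\mathcal A(r)(\log E(r))^\gamma\bigr)\qquad\text{as }r\to\infty
\]
holds for $\gamma=1$, then $M$ satisfies \eqref{eq:bounds}. If it holds for every $\gamma>0$, then $H^*(M;\R)$ embeds in $\wedge^*\R^n$.
\end{cor}

A non-constant quasiregular map $\R^n\to M$ has infinite energy unless $M$ is a rational homology sphere \cite[Theorem 1.11]{BH}. Hence Corollary \ref{cor:entire} contains the theorems of \cite{P} and \cite{HP} quoted above, and extends them to maps of unbounded distortion.

Theorem \ref{thm:main} applies in particular if $f^m$ is $K_m$-quasiregular with $K_m=o(m)$. We do not know whether this special case is optimal. The maps of Theorem \ref{thm:example} expand along an attractor and contract across it, so their maximal distortion grows exponentially. We leave the following open.

\begin{qu}
Does \eqref{eq:bounds} hold if $M$ has a self-map $f$ of degree at least two such that $f^m$ is $K_m$-quasiregular with $\log K_m=o(m)$?
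\end{qu}

\subsection{Sketch of the proofs}

Consider a map $u$ of energy $E$ in a chart. We pull back closed forms representing $H^*(M;\R)$ and smooth them at scale $2^{-j}$. At each point this gives a linear map from $H^*(M;\R)$ to $\wedge^*\R^n$. If \eqref{eq:bounds} fails, this map is not multiplicative, and its defect is at least a constant times the smoothed Jacobian. Thus each of about $\log E$ scales contributes a defect of the order of the degree.

The strategy of testing the cohomology ring at many scales by Littlewood--Paley theory comes from \cite{BGM}. What gives the sharp result is Lemma \ref{lem:commutator}, by which the \emph{sum} of the defects over these scales is at most $CE$. Its proof combines a quadratic commutator identity, of the type used by Constantin, E and Titi \cite{CET}, with the cancellation in products of closed forms known from compensated compactness \cite{CLMS}.

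For Theorem \ref{thm:example}, we start from a Latt\`es map of $S^k\times S^{n-k}$, in the sense of Mayer \cite{M}, and alter its branching so that it passes to connected sums. We then arrange that $5^n$ disjoint cubes are mapped conformally onto a cube containing them, as in the trap construction of Iwaniec and Martin \cite{IM}. All other points enter a region where the $m$-th iterate has derivative $O(5^m)$. The energies therefore satisfy $E_m\le5^nE_{m-1}+C5^{nm}$. A similar recursion is used in \cite{BGM} to construct efficient Lipschitz maps. Here it has to be realized by the iterates of one branched cover.

\medskip
Section \ref{sect:prelim} collects the standard tools. Sections \ref{sect:wedge} and \ref{sect:approx} contain the analytic estimates, and Section \ref{sect:covers} contains the construction of the branched covers. The results stated above are proved in Section \ref{sect:proofs}.

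\section{Preliminaries}\label{sect:prelim}

\subsection{Differential forms}

We write $B_r$ for the open ball of radius $r$ about the origin in $\R^n$. Exterior derivatives are taken in the sense of distributions.

A continuous $W^{1,n}$-map $u$ into a closed manifold $M$ can be approximated by smooth maps, locally uniformly and in $W^{1,n}_{\mathrm{loc}}$. Consequently $d(u^*\alpha)=u^*d\alpha$ for every smooth form $\alpha$ on $M$. If the domain is closed, then $u^*$ induces the usual map in cohomology, and $\int J_u=(\deg u)\vol(M)$. For a $k$-form $\alpha$ with $k\ge1$ we have
\begin{equation}\label{eq:pullback}
	\norm{u^*\alpha}_{n/k}\le C(\alpha)E(u)^{k/n}.
\end{equation}

We use the Poincar\'e lemma of Iwaniec and Lutoborski \cite{IL} in the following form. If $1<p<\infty$ and $a\in L^p(B_4)$ is a closed form of positive degree, then $a=d\sigma$ with $\norm\sigma_p\le C(n,p)\norm a_p$.

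\subsection{Square functions}

For a Schwartz function $\theta$ on $\R^n$ and $j\in\Z$, put
\[
	\theta_j(x)=2^{jn}\theta(2^jx),\qquad
	[\theta]=\sup_x\,(1+\abs x)^{n+1}\bigl(\abs{\theta(x)}+\abs{\nabla\theta(x)}\bigr).
\]
Convolution acts on forms coefficientwise. If $\int\theta=0$ and $1<p<\infty$, the Littlewood--Paley inequality \cite[Theorem 6.1.2]{G} states that
\[
	\Bigl\|\Bigl(\sum_j\abs{\theta_j*a}^2\Bigr)^{1/2}\Bigr\|_p\le C(n,p)[\theta]\norm a_p.
\]
Let $1<p,q<\infty$ and $1/r=1/p+1/q\le1$, and let $\theta$ and $\theta'$ have integral zero. The $\ell^r$-norm is at most the $\ell^1$-norm, so the inequalities of Cauchy--Schwarz and H\"older give
\begin{equation}\label{eq:square}
	\Bigl(\sum_j\bigl\|\,\abs{\theta_j*a}\,\abs{\theta'_j*b}\,\bigr\|_r^r\Bigr)^{1/r}
	\le C[\theta][\theta']\norm a_p\norm b_q.
\end{equation}

Fix a real even Schwartz function $\phi$ whose Fourier transform equals $1$ for $\abs\xi\le1$ and $0$ for $\abs\xi\ge2$. Put $S_ja=\phi_j*a$ and $P_j=S_j-S_{j-1}$. These operators commute with $d$, and
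\begin{equation}\label{eq:bernstein}
	\norm{S_ja}_r\le C\norm a_r,\qquad\norm{dS_ja}_r\le C2^j\norm a_r\qquad(r\ge1).
\end{equation}

\subsection{Piecewise linear topology}

Besides general position and collars, we use the following facts about PL balls and spheres; see \cite[Chapters 1 and 3]{RS}.
\begin{itemize}
	\item[(PL1)] The closure of the complement of an $n$-ball in an $n$-sphere is a ball. The region between an $n$-ball and another one in its interior is $S^{n-1}\times[0,1]$.
	\item[(PL2)] A regular neighbourhood of a tree in a manifold is a ball.
	\item[(PL3)] Any two orientation-preserving embeddings of a finite disjoint union of $n$-balls in the interior of a connected oriented $n$-manifold, $n\ge2$, are ambient isotopic relative to the boundary.
	\item[(PL4)] A homeomorphism between the boundaries of two balls extends to the balls.
\end{itemize}

A \emph{PL branched cover} is a map between closed PL $n$-manifolds which is simplicial for some triangulations, and which maps each $n$-simplex onto an $n$-simplex preserving orientation. It is a local homeomorphism off the $(n-2)$-skeleton. Near an interior point of an $(n-2)$-simplex, it is equivalent to the product of a planar winding map and $\id_{\R^{n-2}}$. By its \emph{branch values} we mean the images of the points where it is not a local homeomorphism.

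Smooth manifolds are given smooth triangulations, which are bi-Lipschitz. A PL branched cover is then Lipschitz with Jacobian bounded below by a positive constant. In particular it is quasiregular, and images and preimages of null sets are null. These properties persist under composition with orientation-preserving bi-Lipschitz homeomorphisms.

\section{Wedge products of smoothed closed forms}\label{sect:wedge}

Smoothing does not commute with the wedge product. For closed forms, however, the errors can be summed over all scales.

\begin{lemma}\label{lem:commutator}
Let $1<p,q<\infty$ and $1/r=1/p+1/q\le1$. If $a\in L^p$ and $b\in L^q$ are closed forms of positive degree on $\R^n$, then
\[
	\Bigl(\sum_{j\in\Z}\norm{S_j(a\wedge b)-S_ja\wedge S_jb}_r^r\Bigr)^{1/r}\le C(n,p,q)\norm a_p\norm b_q.
\]
\end{lemma}

\begin{proof}
Split the $j$-th difference as $X_j+Y_j$, where
\begin{align*}
	X_j&=S_j(S_{j+3}a\wedge S_{j+3}b)-S_ja\wedge S_jb,\\
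	Y_j&=S_j(a\wedge b-S_{j+3}a\wedge S_{j+3}b).
\end{align*}

For $y,z\in\R^n$, the function $\theta^{y,z}=\phi_3(\cdot-y)-\phi_3(\cdot-z)$ has integral zero and satisfies $[\theta^{y,z}]\le C(1+\abs y+\abs z)^{n+1}$. Moreover,
\[
	(\theta^{y,z}_j*a)(x)=S_{j+3}a(x-2^{-j}y)-S_{j+3}a(x-2^{-j}z).
\]
Since $\int\phi=1$ and $S_jS_{j+3}=S_j$, expanding the product shows that
\[
	X_j=\frac12\iint\phi(y)\phi(z)\,(\theta_j^{y,z}*a)\wedge(\theta_j^{y,z}*b)\,dy\,dz.
\]
The required bound for $(X_j)$ follows from Minkowski's inequality, \eqref{eq:square}, and the rapid decay of $\phi$.

We turn to $Y_j$. As $S_ia\wedge S_ib\to a\wedge b$ in $L^r$, we may telescope:
\[
	Y_j=\sum_{i\ge j+4}S_j\bigl(P_ia\wedge S_ib+S_{i-1}a\wedge P_ib\bigr).
\]
The Fourier transforms of $P_ia\wedge S_{i-4}b$ and $S_{i-4}a\wedge P_ib$ are supported where $\abs\xi\ge2^{i-1}-2^{i-3}$. For $i\ge j+4$, these forms are therefore annihilated by $S_j$. Hence
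\[
	Y_j=\sum_{i\ge j+4}S_j\bigl(P_ia\wedge b_i+a_i\wedge P_ib\bigr),
\]
where $a_i=(S_{i-1}-S_{i-4})a$ and $b_i=(S_i-S_{i-4})b$ are closed.

Put $R_i=2^id^*(dd^*+d^*d)^{-1}P_i$. The coefficients of $R_ia$ are finite sums of convolutions of coefficients of $a$ with functions $\theta_i$, where $\hat\theta$ is a constant multiple of $\xi_\mu\abs\xi^{-2}(\hat\phi(\xi)-\hat\phi(2\xi))$ for some $\mu$. Each such $\theta$ is a Schwartz function of integral zero. Because $a$ and $b$ are closed, we have $P_ia=2^{-i}dR_ia$ and $P_ib=2^{-i}dR_ib$. Thus
\[
	Y_j=\sum_{i\ge j+4}2^{-i}dS_jZ_i,\qquad Z_i=R_ia\wedge b_i+(-1)^{\deg a}a_i\wedge R_ib.
\]
By \eqref{eq:bernstein}, $\norm{Y_j}_r\le C\sum_{\nu\ge4}2^{-\nu}\norm{Z_{j+\nu}}_r$. By \eqref{eq:square}, the $\ell^r$-norm of the sequence $(\norm{Z_i}_r)$ is at most $C\norm a_p\norm b_q$. Minkowski's inequality completes the proof.
\end{proof}

\section{Approximate homomorphisms of the cohomology ring}\label{sect:approx}

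In this section $M$ is a fixed closed $n$-manifold, and constants may depend on $M$.

\subsection{The multiplicative defect}

Let $H^+$ be the part of $H^*(M;\R)$ of positive degree. Fix a homogeneous basis $\mathcal B$ of $H^+$ which contains $\omega=[\vol_M]$. For a degree-preserving linear map $T\colon H^+\to\wedge^*\R^n$, define
\begin{align*}
	\size T&=\sum_{c\in\mathcal B}\abs{Tc}^{n/\deg c},\\
	\defect T&=\sum_{\substack{c,c'\in\mathcal B\\ \deg c+\deg c'\le n}}\abs{Tc\wedge Tc'-T(cc')}^{n/(\deg c+\deg c')}.
\end{align*}
The first assertion below parallels the use of the real Nullstellensatz in \cite{BGM}.

\begin{lemma}\label{lem:algebra}
If $H^*(M;\R)$ does not embed in $\wedge^*\R^n$, there are $\gamma\in(0,1]$ and $C$ such that all $T$ satisfy
\begin{equation}\label{eq:loj}
	\abs{T\omega}\le C(\size T)^{1-\gamma}(\defect T)^\gamma.
\end{equation}
If \eqref{eq:bounds} fails, then \eqref{eq:loj} holds with $\gamma=1$; in particular there is no embedding.
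\end{lemma}

\begin{proof}
Multiplying $T$ by $\lambda^k$ in each degree $k$, where $\lambda>0$, multiplies $\abs{T\omega}$, $\size T$ and $\defect T$ by $\lambda^n$. We may therefore restrict to the compact semialgebraic set $\{\size T=1\}$.

If $\defect T=0$, then $T$ extends to an algebra homomorphism on $H^*(M;\R)$. If in addition $T\omega\ne0$, this homomorphism is injective by Poincar\'e duality. So, in the absence of an embedding, $\abs{T\omega}$ vanishes wherever $\defect T$ does. Both functions are continuous and semialgebraic. The {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} now gives $\abs{T\omega}^s\le C\defect T$ for some integer $s\ge1$, and we take $\gamma=1/s$.

Suppose next that $\dim H^k(M;\R)>\binom nk$. Choose bases $(c_i)$ of $H^k$ and $(c_i')$ of $H^{n-k}$ with $c_ic_j'=\delta_{ij}\omega$. Given $T$, there is a unit vector $v$ such that $c=\sum v_ic_i$ lies in the kernel of $T$. For $c'=\sum v_ic_i'$ we have $cc'=\omega$, and bilinearity gives
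\[
	\abs{T\omega}=\abs{Tc\wedge Tc'-T(cc')}\le C\defect T.
\]

Finally, suppose that the bound on $b^+$ or $b^-$ fails. Choose more than $\frac12\binom n{n/2}$ classes $c_i\in H^{n/2}$ with $c_ic_j=\pm\delta_{ij}\omega$, the sign being fixed. Both indices of the wedge product on $\wedge^{n/2}\R^n$ equal $\frac12\binom n{n/2}$, so its pull-back by $T$ is not definite on the span of the $c_i$. Hence $Tc\wedge Tc=0$ for some $c=\sum v_ic_i$ with $\abs v=1$. We conclude as before, with $c'=c$.
\end{proof}

\subsection{A local estimate for the Jacobian}

\begin{prop}\label{prop:local}
Suppose that $M$ satisfies \eqref{eq:loj}, and let $\psi\in C_0^\infty(B_1)$. Then every continuous $u\in W^{1,n}(B_4,M)$ of energy $E$ satisfies
\[
	\Bigl|\int\psi J_u\Bigr|\le C(M,\psi)\frac{E}{(\log(e+E))^\gamma}.
\]
\end{prop}

\begin{proof}
Since $\abs{J_u}\le\norm{Du}^n$, we may assume that $E\ge2^n$. Let $j_0\ge1$ be the largest integer with $2^{j_0}\le E^{1/n}$.

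Represent each $c\in\mathcal B$ by a smooth closed form $\alpha_c$, with $\alpha_\omega=\vol_M$. If $\deg c=k$, there is a closed form $a_c$ on $\R^n$ such that
\begin{equation}\label{eq:extension}
	a_c=u^*\alpha_c\ \text{ on }B_3,\qquad\norm{a_c}_{n/k}\le CE^{k/n}.
\end{equation}
For $k=n$, multiply $u^*\alpha_c$ by a cut-off function. For $k<n$, multiply the primitive given by the Poincar\'e lemma by a cut-off function, and apply $d$. The bound follows from \eqref{eq:pullback}.

Extend $c\mapsto\alpha_c$ and $c\mapsto a_c$ linearly to $H^+$, and define
\[
	T_j(x)\colon H^+\to\wedge^*\R^n,\qquad T_j(x)c=(S_ja_c)(x).
\]
We claim that
\begin{equation}\label{eq:two}
	\sup_j\int_{B_1}\size T_j\le CE,\qquad\sum_{j=1}^{j_0}\int_{B_1}\defect T_j\le CE.
\end{equation}
The first bound follows from \eqref{eq:bernstein} and \eqref{eq:extension}.

For the second, let $c,c'\in\mathcal B$ have degrees $k,l$ with $k+l\le n$, and put $r=n/(k+l)$. There is a smooth form $\tau$ on $M$ with $\alpha_c\wedge\alpha_{c'}=\alpha_{cc'}+d\tau$. Fix $\chi\in C_0^\infty(B_3)$ equal to $1$ on $B_2$, put $\sigma=\chi u^*\tau$, and define $\rho$ by
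\[
	a_c\wedge a_{c'}=a_{cc'}+d\sigma+\rho.
\]
Then $\rho=0$ on $B_2$. The form $\tau$ has degree $k+l-1$, so H\"older's inequality gives
\[
	\norm\sigma_r\le CE^{1/r-1/n},\qquad\norm\rho_r\le CE^{1/r}.
\]
Since $\int_{\abs y\ge1}\abs{\phi_j}\le C2^{-j}$, we obtain from \eqref{eq:bernstein} that
\[
	\norm{S_j(a_c\wedge a_{c'})-S_ja_{cc'}}_{L^r(B_1)}\le C\bigl(2^jE^{-1/n}+2^{-j}\bigr)E^{1/r}.
\]
The sum of the $r$-th powers of these quantities over $1\le j\le j_0$ is at most $CE$. On the other hand, Lemma \ref{lem:commutator} with $p=n/k$ and $q=n/l$ gives
\[
	\sum_j\norm{S_j(a_c\wedge a_{c'})-S_ja_c\wedge S_ja_{c'}}_r^r\le CE.
\]
Together these estimates prove \eqref{eq:two}.

Now $\norm{\psi-S_j\psi}_\infty\le C2^{-j}$ and $\norm{a_\omega}_1\le CE$. Hence, for each $j\ge1$,
\[
	\Bigl|\int\psi J_u\Bigr|\le\Bigl|\int\psi S_ja_\omega\Bigr|+C2^{-j}E\le C\int_{B_1}\abs{T_j\omega}+C2^{-j}E.
\]
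Average this over $1\le j\le j_0$, and apply \eqref{eq:loj}, H\"older's inequality and \eqref{eq:two}. The result is
\[
	\Bigl|\int\psi J_u\Bigr|\le CE^{1-\gamma}(E/j_0)^\gamma+CE/j_0\le CEj_0^{-\gamma}.
\]
As $j_0$ is comparable to $\log(e+E)$, the proposition follows.
\end{proof}

\section{Branched covers of connected sums}\label{sect:covers}

Throughout this section $n$, $k$ and $N$ are as in Theorem \ref{thm:example}, and $l=n-k$. Balls, arcs, trees and handles are PL.

\subsection{A Latt\`es map}

We realize $S^k$ as two copies of the cube $[-1,1]^k$ glued along their boundaries, with the resulting piecewise flat metric. The centre of the first cube is denoted by $0$.

Let $\lambda\colon[-1,1]\to[-1,1]$ be the zigzag map with five full branches of slope $\pm5$ which satisfies $\lambda(x)=5x$ near $0$. Divide both cubes into $5^k$ equal subcubes. Map each subcube by $\lambda\times\dots\times\lambda$ onto the one of the two cubes for which orientation is preserved. This defines a PL branched cover $L_k\colon S^k\to S^k$ of degree $5^k$, with $L_k(x)=5x$ near $0$. Each $(k-2)$-face of the subdivision lies in two or four subcubes, so the local degree along it is $1$ or $2$. The point $0$ is not a branch value.

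Put
\[
	X=S^k\times S^l,\qquad F=L_k\times L_l,\qquad\Sigma=(S^k\times\{0\})\cup(\{0\}\times S^l).
\]
Then $X$ is simply connected, $\Sigma$ has codimension at least two, $F(\Sigma)=\Sigma$, and $\deg F=5^n$. Moreover, $F$ has the following property.
\begin{itemize}
	\item[$(*)$] The set of points of local degree greater than $2$, and the set of branch values lying in $\Sigma$, both have dimension at most $n-3$.
\end{itemize}

For $0<t<1$, consider the neighbourhood
\[
	U_t=([-t,t]^k\times S^l)\cup(S^k\times[-t,t]^l)
\]
of $\Sigma$. The closure of its complement is a product of two balls, and hence a ball. By (PL1), the region between two such neighbourhoods is a collar $S^{n-1}\times[0,1]$. For $t<1/5$ we have $F(U_t)=U_{5t}$.

\subsection{Passage to connected sums}

To form connected sums of branched covers, we need balls whose full preimages are balls.

\begin{lemma}\label{lem:balls}
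There are a PL branched cover $F'\colon X\to X$ of degree $5^n$, equal to $F$ near $\Sigma$, and disjoint $n$-balls $A_1',\dots,A_{N-1}'\subset X\setminus\Sigma$, such that each $A_i=F'^{-1}(A_i')$ is a ball.
\end{lemma}

\begin{proof}
We consider PL branched covers $F'$ of degree $5^n$ which satisfy $(*)$ and equal $F$ near $\Sigma$, together with disjoint trees $Y_1,\dots,Y_{N-1}\subset X\setminus\Sigma$. We require that $Y_i$ contain a point $y_i$ which is not a branch value, and that $F'^{-1}(Y_i)$ be a forest whose components all meet $F'^{-1}(y_i)$. To begin, take $F'=F$ and $Y_i=\{y_i\}$. We show that if some $F'^{-1}(Y_i)$ is disconnected, then its number of components can be reduced without changing the other forests.

Let $Z$ be the set of branch values of $F'$. The covering over $X\setminus Z$ is connected, so $\pi_1(X\setminus Z,y_i)$ acts transitively on $F'^{-1}(y_i)$. Since $X$ is simply connected, this group is generated by loops of the following kind: follow a path $\beta$ towards an interior point $v$ of an $(n-2)$-simplex of $Z$, go once around that simplex, and return. One such loop moves a point of the fibre to a different component of the forest. By $(*)$ and general position, we may assume that $\beta$ is an embedded arc which misses $\Sigma$, meets $Z$ only at $v$, and meets the trees only at $y_i$.

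By $(*)$, the loop acts as a product of disjoint transpositions. Each of them exchanges the initial points of the two lifts of $\beta$ which end at one branch point over $v$. Hence there is a branch point $z$ over $v$ whose two lifts start in different components of the forest.

Choose a small ball $O$ about $v$ which misses $\Sigma$ and the trees, and which meets $\beta$ in a terminal segment. We may assume that each component of $F'^{-1}(O)$ covers $O$ either once, or twice with branching over $Z\cap O$. As $1+(n-2)<n$, there is a PL homeomorphism $h$ supported in $\inter O$ with $h(Z)\cap\beta=\emptyset$. Replace $F'$ by $h\circ F'$ on every component of $F'^{-1}(O)$ except the one containing $z$.

The new map still satisfies $(*)$, and it is unchanged near $\Sigma$ and over the trees. The $5^n$ lifts of $\beta$ are now disjoint, except for the two which meet at $z$. Thus the preimage of the tree $Y_i\cup\beta$ is a forest with one component fewer.

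After finitely many steps, every $F'^{-1}(Y_i)$ is a tree. Triangulate so that $F'$ is simplicial and $\Sigma$ and the $Y_i$ are subcomplexes of the target. Let $A_i'$ be the simplicial neighbourhood of $Y_i$ in the second barycentric subdivision. Its preimage is the corresponding neighbourhood of $F'^{-1}(Y_i)$, and both are balls by (PL2).
\end{proof}

In the next lemma, $M$ is a connected sum of $N$ copies of $X$, with suitable orientations, formed along balls disjoint from $\Sigma$. Since $X$ has an orientation-reversing PL homeomorphism, $M$ is PL homeomorphic to the manifold in Theorem \ref{thm:example}. We keep the symbols $\Sigma$ and $U_t$, for small $t$, for the unions of their $N$ copies. A \emph{chain of handles} consists of $N-1$ disjoint $1$-handles attached to $U_t$, the $i$-th of which joins the components numbered $i$ and $i+1$.

\begin{lemma}\label{lem:sum}
There are such a connected sum $M$, a neighbourhood $U=U_t$ of $\Sigma$, a chain of handles $H$ attached to $U$, and a PL branched cover $f_0\colon M\to M$ of degree $5^n$, such that
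\[
	f_0=F\ \text{ near }\Sigma,\qquad f_0(U)=U,\qquad f_0=\id\ \text{ on }H.
\]
The closure $D$ of the complement of $V=U\cup H$ is a ball.
\end{lemma}

\begin{proof}
The balls $A_i$ miss $\Sigma$, because $F'(\Sigma)=\Sigma$. To $X\setminus\bigcup_i\inter A_i$ attach, for each $i$, an oppositely oriented copy of $X\setminus\inter A_i$ by the identity of $\partial A_i$. Call the result $M$, and define $M'$ in the same way from the balls $A_i'$. Applying $F'$ on each piece gives a PL branched cover $G\colon M\to M'$ of degree $5^n$. For small $t$ we have $G=F$ on $U_t$.

Join consecutive components of $\Sigma$ in $M$ by disjoint arcs. Near its ends, let each arc be a segment $\{x\}\times[0,\varepsilon]e_1$. Choose the points $x$ so that their images $L_k(x)$ are distinct, different from $0$, and not branch values. By general position, we may assume that the arcs miss the preimage of the branch values of $G$, that their interiors miss $G^{-1}(\Sigma)$, and that $G$ is injective on their union. Then $G$ embeds a neighbourhood of the arcs.

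For small $t$, the arcs meet $G^{-1}(U_{5t})$ only in the end segments $\{x\}\times[0,t]e_1$, and near these segments $G^{-1}(U_{5t})$ coincides with $U=U_t$. Thicken the remaining parts of the arcs slightly. We obtain a chain of handles $H$ attached to $U$, which $G$ maps homeomorphically onto a chain of handles attached to $U_{5t}$. Put $V'=U_{5t}\cup G(H)$.

If each component of $U$ is replaced by the cone on its boundary, then $M$ becomes a connected sum of spheres and $V$ becomes a ball. So $D$ is a ball by (PL1). The same holds for the closure of $M'\setminus V'$.

By shrinking a collar, we find a PL homeomorphism $\kappa\colon U_{5t}\to U$ which is the identity near $\Sigma$. Apply (PL3) in the boundary spheres, and spread the resulting isotopy over a collar. In this way we arrange that $\kappa=(G|H)^{-1}$ on the attaching discs of the handles. Extend $\kappa$ to $V'$ by $(G|H)^{-1}$, and then to a PL homeomorphism $M'\to M$ by (PL4). The map $f_0=\kappa\circ G$ has the stated properties.
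\end{proof}

\subsection{An attracting region}

We now make $V$ attracting while keeping the expansion rate at exactly $5$. Any loss in this rate would lead to exponential growth of the mean distortion.

\begin{lemma}\label{lem:attractor}
There are orientation-preserving bi-Lipschitz homeomorphisms $\Phi$ and $\Psi$ of $M$, with $\Phi=\id$ outside $U$ and $\Psi=\id$ on a non-empty open subset of $D$, such that $g=\Psi\circ f_0\circ\Phi$ satisfies
\[
	g(V)\subset\inter V,\qquad\norm{Dg^m}\le C5^m\quad\text{a.e.\ on $V$, for all }m\ge1.
\]
\end{lemma}

\begin{proof}
We first treat the handles. With the components of $U$ replaced by cones, $V$ is a chain of $2N-1$ balls. By (PL3) and (PL4), we can identify it with the row of unit cubes in $\R^n$ centred at $ie_1$, $0\le i\le2N-2$, the handles being the cubes with $i$ odd. Using collars, we obtain PL coordinates $z$ on a neighbourhood of $V\setminus\inter U$ in $M$.

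The vector field $(-\sin\pi z_1,-z_2,\dots,-z_n)$ points strictly inwards along the boundary of the row, and along the boundary of each even cube. Cut it off outside a small neighbourhood of $V\setminus\inter U$, and let $\Theta$ be its flow for a short time. Then $\Theta$ is the identity near $\Sigma$ and on a non-empty open subset of $D$. The map $f_1=\Theta\circ f_0$ equals $F$ near $\Sigma$, and
\begin{equation}\label{eq:handles}
	f_1(V)\subset\inter V,\qquad f_1(U)\subset\inter U,\qquad\norm{Df_1}\le2\ \text{ on }H,
\end{equation}
where the last norm is taken in the coordinates $z$.

Next we treat a neighbourhood of $\Sigma$. For $(x,y)\in X$, let $\abs x$ and $\abs y$ be the distances to $0$, and put $s=\min(\abs x,\abs y)$. Choose $0<\delta<1/8$ so small that $\{s\le2\delta\}$ lies in $\inter U$ and $f_1=F$ there. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. On either factor put $w(x)=\chi(\abs x)x/\abs x$ for $x\neq0$. The vector field
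\[
	W(x,y)=-s\cdot(w(x),w(y)),
\]
extended by zero on $\Sigma$, is Lipschitz because $s\le\abs x$ and $s\le\abs y$. Multiply it by a cut-off function of $s$ which equals $1$ for $s\le\delta$ and $0$ for $s\ge2\delta$. Let $\Phi$ be the flow of the resulting field at time $\log(10n)$.

Consider a trajectory in $\{s\le\delta\}$ which starts with $0<\abs y<\abs x$. It satisfies $\dot y=-y$ and $\dot x=-\abs yw(x)$. Hence $\abs x-\abs y$ does not decrease, and $\dot s=-s$. A solution $(\xi,\eta)$ of the linearized equation satisfies
\[
	\dot\eta=-\eta,\qquad\dot\xi=-\langle y/\abs y,\eta\rangle w(x)-s\,Dw(x)\xi.
\]
The matrix $Dw(x)$ is symmetric, with eigenvalues $\chi'(\abs x)$ and $\chi(\abs x)/\abs x\ge0$. Since $\abs w\le1$, it follows that
\[
	(\abs\xi+\abs\eta)^{\displaystyle\cdot}\le\norm{\chi'}_\infty\,s\,\abs\xi.
\]
The case $\abs x<\abs y$ is symmetric. Thus, with respect to the norm $\abs\xi+\abs\eta$, we have $\norm{D\Phi}\le e^{Cs}$ almost everywhere on $\{s\le\delta\}$. On this set we also have $s\circ\Phi=s/(10n)$.

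The derivative of $F$ multiplies the same norm by $5$, and $s\circ F\le5s$. So $F\circ\Phi$ divides $s$ by at least $2n$, and
\begin{equation}\label{eq:core}
	\norm{D(F\circ\Phi)^m}\le5^m\exp\Bigl(C\delta\sum_{i\ge0}(2n)^{-i}\Bigr)\le C'5^m\quad\text{a.e.\ on }\{s\le\delta\}.
\end{equation}

Finally, $f_1(U)$ is a compact subset of $\inter U$. By shrinking a collar, we find a PL homeomorphism $\Xi$ which is supported in $U$, is the identity on $U_{\delta/(2n)}$, and maps $f_1(U)$ into $U_{\delta/n}\subset\{s\le\delta\}$. Put $\Psi=\Xi\circ\Theta$, so that $g=\Xi\circ f_1\circ\Phi$. Then $g(V)\subset\inter V$ and $g(U)\subset\{s\le\delta\}$. Moreover, $g=F\circ\Phi$ on $\{s\le\delta\}$, and $g=f_1$ on $H\cap g^{-1}(H)$.

An orbit which starts in $V$ therefore consists of some steps within $H$, then at most two transitional steps, and then steps within $\{s\le\delta\}$. The derivative bound follows from \eqref{eq:handles}, \eqref{eq:core}, and the chain rule.
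\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $\gamma$ be given by Lemma \ref{lem:algebra}. Choose finitely many smooth, orientation-preserving, bi-Lipschitz charts $B_4\to M_0$ such that the images of $B_1$ cover $M_0$, and a partition of unity subordinate to this cover. Apply Proposition \ref{prop:local} in each chart. Since $t/(\log(e+t))^\gamma$ is increasing, we obtain
\[
	d\vol(M)=\Bigl|\int_{M_0}J_u\Bigr|\le\frac{CE(u)}{(\log(e+E(u)))^\gamma}.
\]
As $E(u)\ge d\vol(M)$, we have $\log(e+E(u))\ge c\log d$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $H^*(M;\R)$ does not embed in $\wedge^*\R^n$. Since $\abs{\deg f^m}\ge2^m$, Theorem \ref{thm:energy} gives $\Kbar(f^m)\ge cm^\gamma$ for all $m$. This proves the last assertion. If \eqref{eq:bounds} fails, then there is no embedding and we may take $\gamma=1$, which contradicts \eqref{eq:sublinear}.
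\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entire}]
By Lemma \ref{lem:algebra}, it suffices to show that \eqref{eq:loj} implies $\mathcal A(r)\le CE(r)(\log E(r))^{-\gamma}$ for arbitrarily large $r$.

Put $\delta(r)=rE(r)^{-1/(2n)}$. There are arbitrarily large $r$ with $E(r+5\delta(r))\le2E(r)$. Otherwise, along a sequence $r_{i+1}=r_i+5\delta(r_i)$ with $r_0$ large, the energy would at least double at each step. The sequence would then be bounded, which is impossible because $E(r)$ is finite for each $r$.

Fix such an $r$, and write $E=E(r)$ and $\delta=\delta(r)$. Take a non-negative $\psi\in C_0^\infty(B_1)$ whose translates by $n^{-1}\Z^n$ sum to $1$, and rescale this partition of unity by $\delta$. At most $CE^{1/2}$ of the supports meet $B_r$. The corresponding balls of radius $4\delta$ lie in $B_{r+5\delta}$ and have bounded overlap, so their energies $E_i$ sum to at most $CE$.

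The balls with $E_i\le E^{1/4}$ contribute at most $CE^{3/4}$ to $\mathcal A(r)$. Proposition \ref{prop:local} is invariant under scaling, so each of the other balls contributes at most $CE_i(\log E)^{-\gamma}$. Summing gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

We use $M$, $V$, $D$, $f_0$ and $g$ from Lemmas \ref{lem:sum} and \ref{lem:attractor}. Choose a small ball $Q\subset\inter D$ which contains no branch value of $f_0$ and on which $\Psi=\id$. Since $f_0(V)=V$ and $\Phi=\id$ outside $U$, the set $g^{-1}(Q)=f_0^{-1}(Q)$ consists of $5^n$ disjoint balls $Q_i\subset\inter D$. On each of them, $g$ is an orientation-preserving PL homeomorphism onto $Q$.

As $g(V)$ is a compact subset of $\inter V$, there is a ball $D^+$ which contains $D$ in its interior and misses $g(V)$. By (PL3), there is a PL homeomorphism $h_1$ supported in $D^+$ with $h_1(Q)=D$.

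Identify $D$ with a Euclidean cube by an orientation-preserving PL homeomorphism. Choose $5^n$ disjoint cubes $D_i\subset\inter D$ and positive homotheties $\rho_i$ of $D_i$ onto $D$. By (PL3) again, there is a PL homeomorphism $h_2$ supported in $D$ such that
\[
	h_2|D_i=(h_1\circ g|Q_i)^{-1}\circ\rho_i\qquad\text{for all }i.
\]

Put $f=h_1\circ g\circ h_2$. This is a Lipschitz quasiregular map of degree $5^n$, and
\[
	f=g\ \text{ on }V,\qquad f=\rho_i\ \text{ on }D_i,\qquad f^{-1}(D)=\bigcup_iD_i.
\]
Every point outside the cubes $D_i$ is mapped into $V$. By Lemma \ref{lem:attractor}, we therefore have $\norm{Df^m}\le C5^m$ almost everywhere outside these cubes.

Let $E_m$ be the energy of $f^m|D$, taken with respect to the Euclidean metric on $D$ and the Riemannian metric on the target. Energy is unchanged by precomposition with a homothety, so $f^m|D_i=f^{m-1}\circ\rho_i$ has energy $E_{m-1}$. Hence
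\[
	E_m\le5^nE_{m-1}+C5^{nm},
\]
and by induction $E_m\le(E_0+Cm)5^{nm}$. The two metrics on $D$ are bi-Lipschitz equivalent, and $V$ contributes at most $C5^{nm}$ to the energy. Thus $E(f^m)\le Cm5^{nm}$, that is, $\Kbar(f^m)\le Cm$. \qed

\subsection{The degrees $1$ and $n-1$}

The following elementary argument accounts for the cases excluded from Theorem \ref{thm:example}.

\begin{prop}\label{prop:b1}
Let $f$ be a continuous self-map of a closed Riemannian $n$-manifold $M$, with $d=\abs{\deg f}\ge2$ and with all iterates in $W^{1,n}$. If $\dim H^1(M;\R)>n$, or equivalently $\dim H^{n-1}(M;\R)>n$, then
\[
	\Kbar(f^m)\ge c\,d^{m/(n^2-1)}
\]
for some $c>0$ and all $m\ge1$.
\end{prop}

\begin{proof}
The map $f$ lifts to the covering space corresponding to $f_*\pi_1(M)$, so this subgroup has finite index dividing $d$. Hence the determinant of $f_*$ on $H_1(M;\Z)$ modulo torsion is non-zero and at most $d$ in absolute value. It follows that $f^*$ has a complex eigenvalue $\mu$ on $H^1$ with $0<\abs\mu\le d^{1/(n+1)}$.

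By Poincar\'e duality, $(\deg f)/\mu$ is an eigenvalue of $f^*$ on $H^{n-1}$. Pull back a smooth representative of an eigenclass by $f^m$, and integrate it against a fixed closed $1$-form with which that class pairs non-trivially. This gives
\[
	d^{mn/(n+1)}\le C\int_M\norm{Df^m}^{n-1}\le CE(f^m)^{(n-1)/n}.
\]
Therefore $E(f^m)\ge c\,d^{mn^2/(n^2-1)}$, and we divide by $d^m\vol(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} A.~Berdnikov, L.~Guth and F.~Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi \textbf{12} (2024), e2.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BH} M.~Bonk and J.~Heinonen, \emph{Quasiregular mappings and cohomology}, Acta Math. \textbf{186} (2001), 219--238.

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer and S.~Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

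\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{G} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{HP} S.~Heikkil\"a and P.~Pankka, \emph{De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean}, Ann. of Math. \textbf{201} (2025); arXiv:2302.11440.

\bibitem{IL} T.~Iwaniec and A.~Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. \textbf{125} (1993), 25--79.

\bibitem{IM} T.~Iwaniec and G.~Martin, \emph{Quasiregular semigroups}, Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996), 241--254.

\bibitem{K1} I.~Kangasniemi, \emph{Sharp cohomological bound for uniformly quasiregularly elliptic manifolds}, Amer. J. Math. \textbf{143} (2021); arXiv:1711.11410.

\bibitem{K2} I.~Kangasniemi, \emph{Conformally formal manifolds and the uniformly quasiregular non-ellipticity of $(S^2\times S^2)\#(S^2\times S^2)$}, Adv. Math. \textbf{393} (2021); arXiv:2008.10669.

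\bibitem{M} V.~Mayer, \emph{Uniformly quasiregular mappings of Latt\`es type}, Conform. Geom. Dyn. \textbf{1} (1997), 104--111.

\bibitem{P} E.~Prywes, \emph{A bound on the cohomology of quasiregularly elliptic manifolds}, Ann. of Math. \textbf{189} (2019), 863--883.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\end{thebibliography}

\end{document}
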